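\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\im}{\mathrm{i}}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\Aper}{\mathcal A^{\mathrm{per},R}}
\newcommand{\Kper}{K^{\mathrm{per},R}}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A short construction of the periodic Airy line ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dimitrov, Sarieddine, Yang and Zhou proved that certain random cylindric plane partitions converge at the edge to the periodic Airy line ensemble. We give a short proof of their theorem. Erasing one curve from a cylindric plane partition leaves a cylindric plane partition, so the law of every curve is bounded by the weight of a single random walk loop. Tightness then follows from Kolmogorov's criterion for sums of independent variables, which replaces the fourth-moment expansion for determinantal processes in the original proof.

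The same observation describes the limit as a gas of non-intersecting Brownian loops and yields its Brownian Gibbs property.
\end{abstract}

\maketitle
\tableofcontents

%----------------------------------------------------------------------
\section{Introduction and main results}

\subsection{Preface}\label{Section1.1}

The Airy line ensemble \cite{CH14} is an infinite family of non-intersecting random curves on $\R$, which describes the edge of many models in the Kardar--Parisi--Zhang class. Dimitrov, Sarieddine, Yang and Zhou \cite{DSYZ26} recently constructed its counterpart on a circle of circumference $R$, the \emph{periodic Airy line ensemble} $\Aper$. Their main theorem obtains it as the limit, in the uniform topology, of the trace--seam--volume cylindric plane partitions of Betea and Occelli \cite{BO22}.

The hard part of that theorem is tightness. For this purpose \cite{DSYZ26} develops a general criterion for determinantal line ensembles, extending an argument of Johansson \cite{Joh03}. One expands the fourth moment of the increments of linear statistics and extracts cancellations from contraction identities for the kernel. One then estimates four difference kernels and balances the resulting constants against quantitative tail bounds.

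We show that on a cylinder all of this can be avoided. Each curve is a closed loop, and a closed loop can be removed without disturbing any boundary condition. Removing it bounds the law of the curve by that of a loop which interacts with nothing. Apart from textbook facts, our only input is Borodin's formula \cite{Bor07} for the correlation functions of the discrete model, which is also the starting point of \cite{DSYZ26}.

\subsection{Main results}\label{Section1.2}

For partitions $\lambda=(\lambda_1\geq\lambda_2\geq\cdots)$ and $\mu$, put $|\lambda|=\sum_i\lambda_i$ and write $\lambda\succeq\mu$ if $\lambda_1\geq\mu_1\geq\lambda_2\geq\mu_2\geq\cdots$. Given $M\in\N$, let $\Lambda$ be the set of sequences of partitions
$$
\lambda^{(-M)}\preceq\cdots\preceq\lambda^{(-1)}\preceq\lambda^{(0)}\succeq\lambda^{(1)}\succeq\cdots\succeq\lambda^{(M)},\qquad \lambda^{(M)}=\lambda^{(-M)}.
$$
For $b,q\in(0,1)$, the trace--seam--volume measure gives such a sequence the probability
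\begin{equation}\label{Eq.Model}
\mathcal Z^{-1}\cdot b^{2|\lambda^{(0)}|-2|\lambda^{(M)}|}\cdot q^{-M|\lambda^{(M)}|+\sum_{k=-M}^{M-1}|\lambda^{(k)}|}.
\end{equation}
The normalization $\mathcal Z$ is finite \cite[Proposition~1.1]{Bor07}, and its value will play no role. We use the scaling of \cite[Definition~1.1]{DSYZ26}.

\begin{definition}\label{Def.Scaling}
Let $b\in(0,1)$ and $R>0$, and put $c_1=-2\log(1-b)$ and $c_2=b^{1/3}(1-b)^{-2/3}$. For $N\in\N$ let
$$
q=e^{-1/N},\qquad M=\lceil c_2^{-1}RN^{2/3}\rceil,\qquad h=c_2^{-1}N^{-1/3},\qquad t_k=\frac{Rk}{2M}.
$$
Sample a sequence from \eqref{Eq.Model}. The line ensemble $\mathcal L^N=\{\mathcal L^N_i\}_{i\geq1}$ on $[-R/2,R/2]$ is obtained by linear interpolation from
$$
\mathcal L_i^N(t_k)=h\left(\lambda_i^{(k)}-c_1N+\frac{b|k|}{1-b}-\frac{bk^2}{4(1-b)^2N}\right),\qquad -M\leq k\leq M.
$$
\end{definition}

We regard line ensembles as random elements of $C(\N\times[-R/2,R/2])$, the countable product of copies of $C([-R/2,R/2])$ with the uniform norm. The following is the main theorem of \cite{DSYZ26}, where it is Theorem~1.2.

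\begin{theorem}\label{Thm.Convergence}
For all $b\in(0,1)$ and $R>0$, the sequence $\mathcal L^N$ has a weak limit $\Aper=\{\Aper_i\}_{i\geq1}$ in $C(\N\times[-R/2,R/2])$. Almost surely, for every $i\geq1$,
$$
\Aper_i\geq\Aper_{i+1}\ \text{ on }[-R/2,R/2],\qquad \Aper_i(-R/2)=\Aper_i(R/2).
$$
\end{theorem}

The proof also identifies the limit, as in \cite[Theorem~1.6]{DSYZ26}. A point process is \emph{determinantal} with kernel $K$ if, for every $n$, its $n$-th factorial moment measure has density $\det[K(z_i,z_j)]_{i,j=1}^n$ with respect to the $n$-th power of the reference measure.

\begin{theorem}\label{Thm.Determinantal}
For every finite set $\mathsf T\subset(-R/2,R/2]$, the points $(s,\Aper_i(s))$ with $s\in\mathsf T$ and $i\geq1$ form a determinantal point process on $\mathsf T\times\R$. The reference measure is counting measure times Lebesgue measure, and the kernel is
\begin{equation}\label{Eq.LimitKernel}
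\Kper(s,x;t,y)=\int_\R e^{-(t-s)v}\left(\frac1{1+e^{-Rv}}-\one\{s>t\}\right)\Ai(x+v)\Ai(y+v)\,dv .
\end{equation}
\end{theorem}

Our last result is a by-product of the method and is not needed for the first two. Let $B$ be a standard Brownian bridge from $0$ to $0$ on $[-R/2,R/2]$, and define a $\sigma$-finite measure on $C([-R/2,R/2])$ by
\begin{equation}\label{Eq.Nu}
\nu(\mathcal B)=\frac{e^{R^3/12}}{\sqrt{4\pi R}}\int_\R e^{-Rx}\,\P\Bigl(\bigl(x+t^2-R^2/4+\sqrt2B(t)\bigr)_{|t|\leq R/2}\in\mathcal B\Bigr)\,dx .
\end{equation}
For functions, $f>g$ means that $f(t)>g(t)$ for every $t$.

\begin{theorem}\label{Thm.Loops}
Write $\mathcal A=\Aper$. For every $k\geq1$ and every measurable $\Phi\geq0$,
\begin{equation}\label{Eq.LoopGas}
\E\,\Phi(\mathcal A_1,\mathcal A_2,\dots)=\int\E\bigl[\one\{f_1>\cdots>f_k>\mathcal A_1\}\,\Phi(f_1,\dots,f_k,\mathcal A_1,\mathcal A_2,\dots)\bigr]\prod_{i=1}^k\nu(df_i).
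\end{equation}
Consequently, the curves $2^{-1/2}(\mathcal A_i(t)-t^2)$ do not intersect and have the periodic Brownian Gibbs property. That is, given their values at $\pm R/2$ and all curves of index greater than $k$, the first $k$ of them are independent standard Brownian bridges conditioned to avoid one another and curve $k+1$.
\end{theorem}

The Gibbs property is \cite[Theorem~1.9]{DSYZ26}. The identity \eqref{Eq.LoopGas} does not appear there.

\subsection{Proof ideas and paper outline}\label{Section1.3}

Write $L_i(k)=\lambda_i^{(k)}$. The measure \eqref{Eq.Model} lives on chains of loops $L_1\succeq L_2\succeq\cdots$ and is proportional to a product $\prod_iw(L_i)$. Since $\succeq$ is transitive on loops, erasing a member of a chain leaves a chain, and hence
$$
\P(L_i=\ell)\leq w(\ell)\qquad\text{for every index $i$ and every loop $\ell$.}
$$
This crude bound is enough because, at the edge, the total weight of the loops with endpoint in a window of scaled size one is of order one. Under $w$, the two halves of a loop are independent random walks that are required to meet at time $0$. The volume factor in \eqref{Eq.Model} acts as an area tilt, which led \cite{DSYZ26} away from the resampling arguments of \cite{CH14,DNV23}. Here it only gives the walks a bounded drift.

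In Section~\ref{Section2} we use the bound to reduce tightness of the $i$-th curve to the statement that its value at time $R/2$ does not escape to $-\infty$. No rate is required. In Section~\ref{Section3} we write Borodin's kernel as a Riemann sum for \eqref{Eq.LimitKernel}, so that its convergence rests on one single integral. Section~\ref{Section4} combines these facts to prove Theorems~\ref{Thm.Convergence} and~\ref{Thm.Determinantal}. Section~\ref{Section5} proves Theorem~\ref{Thm.Loops}.

\subsection{Related works and future directions}\label{Section1.4}

The kernel \eqref{Eq.LimitKernel} is due to Johansson \cite{Joh07} at equal times, and to Le Doussal, Majumdar and Schehr \cite{LMS17} in general. The limit of $\mathcal L_1^N(0)$ was found in \cite{BO22}.

We use no result of \cite{DSYZ26}, but we borrow two devices from it. The first is the encoding by interlacing loops, which serves in \cite[Section~6]{DSYZ26} to prove the Gibbs property once convergence is known. The second, used in Lemma~\ref{Lem.Airy}, is to expand the phase in hyperbolic sines and bound it on vertical lines by the first term of the series \cite[Section~4.2]{DSYZ26}. Writing the kernel as a sum of products against a Fermi factor parallels the Bessel function formulas of Betea and Bouttier \cite{BB19} for the cylindric Plancherel measure. The passage from kernels to ordered particles is standard; see \cite[Section~2]{Dim26} for a general treatment.

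The inequality $\P(L_i=\ell)\leq w(\ell)$ is an instance of the classical fact that the density of a repulsive gas is at most its activity \cite{Rue69}; see also \cite{GK97}. Likewise, \eqref{Eq.LoopGas} is an equation of Georgii--Nguyen--Zessin type \cite{NZ79}, and the description of quantum gases at positive temperature by Brownian loops goes back to Ginibre \cite{Gin71}. Our contribution is to notice that this inequality applies to \eqref{Eq.Model} and survives the edge scaling. For the Airy line ensemble on $\R$, bounded Brownian densities were obtained by different means in \cite{Dau23}.

Our argument depends on periodicity, so it does not replace the general criterion of \cite{DSYZ26} in other geometries. Nor do we revisit the results of that paper on stationarity and on the limits $R\to0$ and $R\to\infty$. We do not know whether \eqref{Eq.LoopGas} characterizes $\Aper$.

%----------------------------------------------------------------------
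\section{Random loops}\label{Section2}

This section contains the tightness argument, which makes no use of determinants. Section~\ref{Section2.1} fixes notation, Section~\ref{Section2.2} proves the deletion bound, and Section~\ref{Section2.3} turns that bound into a comparison with a random walk.

\subsection{Definitions and notation}\label{Section2.1}

From now on $b$ and $R$ are fixed, $N$ is large, and we usually omit $N$ from the notation. Unless stated otherwise, the positive constants $C,c$ and those in $O(\cdot)$ depend only on $b$ and $R$. Definition~\ref{Def.Scaling} gives
\begin{equation}\label{Eq.Scales}
Nh^3=c_2^{-3},\qquad Mh^2\to c_2^{-3}R,\qquad R_N:=\frac{M}{Nh}\to R .
\end{equation}
Let $\varphi(s)=-\log(1-be^{-s})$, so that $\varphi'(0)=-b/(1-b)$ and $\varphi''(0)=b/(1-b)^2=c_2^3$. Since $M^3=O(N^2)$, Taylor's formula gives, for $|k|\leq M$,
$$
\gamma_k:=2N\varphi\Bigl(\frac{|k|}{2N}\Bigr)=c_1N-\frac{b|k|}{1-b}+\frac{bk^2}{4(1-b)^2N}+O(1).
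$$
For a function $\ell$ on $\{-M,\dots,M\}$, let $\bar\ell\in C([-R/2,R/2])$ be the linear interpolation of the values $\bar\ell(t_k)=h(\ell(k)-\gamma_k)$. With $L_i(k)=\lambda_i^{(k)}$ we then have
\begin{equation}\label{Eq.Recenter}
\|\bar L_i-\mathcal L_i^N\|_\infty\leq Ch,
\end{equation}
so we may work with $\bar L_i$ in place of $\mathcal L^N_i$.

\subsection{The deletion bound}\label{Section2.2}

A \emph{loop} is a function $\ell:\{-M,\dots,M\}\to\Z_{\geq0}$ such that $\ell(-M)=\ell(M)$ and
$$
d_j^\pm:=\ell(\pm(j-1))-\ell(\pm j)\geq0\qquad\text{for $1\leq j\leq M$ and both signs.}
$$
For two loops, write $\ell\succeq\ell'$ if $\ell(\pm j)\geq\ell'(\pm(j-1))$ for $1\leq j\leq M$ and both signs. By the definition of interlacing, the elements of $\Lambda$ are exactly the chains of loops $L_1\succeq L_2\succeq\cdots$ with $L_i=0$ for all large $i$. The probability \eqref{Eq.Model} of a chain is $\mathcal Z^{-1}\prod_iw(L_i)$, where
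\begin{equation}\label{Eq.Weight}
w(\ell)=q^{M\ell(M)}\prod_{j=1}^Mp_j^{\,d_j^++d_j^-},\qquad p_j=bq^{j-1/2}.
\end{equation}
Indeed, $\ell(\pm k)=\ell(M)+\sum_{j>k}d_j^\pm$ for $0\leq k\leq M$, and therefore
$$
2\ell(0)-2\ell(M)=\sum_{j=1}^M(d_j^++d_j^-),\qquad \sum_{k=-M}^{M-1}\ell(k)=2M\ell(M)+\sum_{j=1}^M\bigl(j-\tfrac12\bigr)(d_j^++d_j^-).
$$

\begin{lemma}\label{Lem.Deletion}
For every $i\geq1$ and every loop $\ell$, we have $\P(L_i=\ell)\leq w(\ell)$.
\end{lemma}

\begin{proof}
The relation $\succeq$ is transitive on loops: if $\ell\succeq\ell'\succeq\ell''$, then
$$
\ell(\pm j)\geq\ell'(\pm(j-1))\geq\ell'(\pm j)\geq\ell''(\pm(j-1)).
$$
Hence $(L_1,L_2,\dots)\mapsto(L_1,\dots,L_{i-1},L_{i+1},\dots)$ maps the event $\{L_i=\ell\}$ into $\Lambda$. On this event the map is injective, and it divides the probability of each chain by $w(\ell)$. Its image has probability at most one.
\end{proof}

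\subsection{A tightness criterion}\label{Section2.3}

We first express $w$ through a random walk. Let $\xi_1,\dots,\xi_M$ be independent, with $\P(\xi_j=n)=(1-p_j)p_j^n$ for $n\geq0$. Let $W\in C([0,R/2])$ be the linear interpolation of
$$
W(t_k)=h\sum_{j=k+1}^M(\xi_j-\gamma_{j-1}+\gamma_j),\qquad 0\leq k\leq M,
$$
and let $W^+,W^-$ be independent copies of $W$. For $f\in C([-R/2,R/2])$, define its two halves $f^\pm\in C([0,R/2])$ by $f^\pm(t)=f(\pm t)-f(R/2)$. The function $f$ depends continuously on the triple $(f(R/2),f^+,f^-)$.

A loop $\ell$ is specified by its scaled endpoint $x=\bar\ell(R/2)\in h(\Z_{\geq0}-\gamma_M)$ and by two sequences $d^+,d^-\in\Z_{\geq0}^M$ with equal sums. The half $\bar\ell^\pm$ is the value of $W$ when $\xi=d^\pm$, and \eqref{Eq.Weight} reads
$$
w(\ell)=\Theta_N\,e^{-R_Nx}\,\P(\xi=d^+)\,\P(\xi=d^-),\qquad \Theta_N:=q^{M\gamma_M}\prod_{j=1}^M(1-p_j)^{-2}.
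$$
Thus, for every function $H\geq0$,
\begin{equation}\label{Eq.WalkForm}
\sum_\ell w(\ell)H\bigl(\bar\ell(R/2),\bar\ell^+,\bar\ell^-\bigr)=\Theta_N\sum_{x}e^{-R_Nx}\,\E\bigl[H(x,W^+,W^-)\one\{W^+(0)=W^-(0)\}\bigr],
\end{equation}
where $x$ runs over $h(\Z_{\geq0}-\gamma_M)$.

\begin{lemma}\label{Lem.Walk}
As $N\to\infty$:
\begin{enumerate}
\item[(a)] $\Theta_N\to e^{R^3/12}$;
\item[(b)] $\max_y\P(W(0)=y)\leq Ch$;
\item[(c)] the laws of $W$ are tight in $C([0,R/2])$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The points $(j-\frac12)/N$, $1\leq j\leq M$, are symmetric about $M/(2N)$. When we expand $\varphi$ around that point, the linear terms cancel, and so
$$
\log\Theta_N=2\sum_{j=1}^M\Bigl[\varphi\Bigl(\frac{j-1/2}N\Bigr)-\varphi\Bigl(\frac M{2N}\Bigr)\Bigr]=\varphi''\Bigl(\frac M{2N}\Bigr)\frac{M^3-M}{12N^2}+O\Bigl(\frac{M^4}{N^3}\Bigr)\longrightarrow\frac{R^3}{12}.
$$

(b) For large $N$ all the $p_j$ lie in $[b/2,b]$. Hence
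\begin{equation}\label{Eq.CharFn}
\bigl|\E e^{\im\theta\xi_j}\bigr|=\Bigl(1+\frac{2p_j(1-\cos\theta)}{(1-p_j)^2}\Bigr)^{-1/2}\leq e^{-c\theta^2},\qquad|\theta|\leq4 .
\end{equation}
By Fourier inversion, $\P(\sum_j\xi_j=n)\leq\frac1{2\pi}\int_{-\pi}^\pi e^{-cM\theta^2}d\theta\leq CM^{-1/2}\leq Ch$ for every $n$.

(c) We have $\E\xi_j=-\varphi'((j-\frac12)/N)$ and $\gamma_j-\gamma_{j-1}=\varphi'(j/(2N))+O(1/N)$. Since $j/N=O(h)$,
\begin{equation}\label{Eq.Drift}
\E[\xi_j-\gamma_{j-1}+\gamma_j]=-\frac{c_2^3\,j}{2N}+O(h^2)=O(h).
\end{equation}
The $\xi_j$ are independent with bounded fourth moments. So for $n=|l-k|\leq M$, by \eqref{Eq.Scales},
$$
\E|W(t_l)-W(t_k)|^4\leq C(h^4n^2+h^8n^4)\leq C|t_l-t_k|^2 .
$$
By linear interpolation, $\E|W(t)-W(s)|^4\leq C|t-s|^2$ for all $s,t$. As $W(R/2)=0$, Kolmogorov's tightness criterion applies.
\end{proof}

\begin{proposition}\label{Prop.Tightness}
For every $i\geq1$, $a\in\R$, Borel set $\mathcal B\subseteq C([0,R/2])$ and either sign,
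\begin{equation}\label{Eq.Comparison}
\P\bigl(\bar L_i(R/2)\geq a,\ \bar L_i^\pm\in\mathcal B\bigr)\leq Ce^{-R_Na}\,\P(W\in\mathcal B).
\end{equation}
In particular, the laws of $\bar L_i$ are tight in $C([-R/2,R/2])$ provided that
\begin{equation}\label{Eq.NoEscape}
\lim_{A\to\infty}\limsup_{N\to\infty}\P\bigl(\bar L_i(R/2)<-A\bigr)=0.
\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{Lem.Deletion} and \eqref{Eq.WalkForm}, the left side of \eqref{Eq.Comparison} is at most
$$
\Theta_N\cdot\frac{e^{-R_Na}}{1-e^{-R_Nh}}\cdot\P\bigl(W^\pm\in\mathcal B,\ W^+(0)=W^-(0)\bigr).
$$
The first factor is bounded by Lemma~\ref{Lem.Walk}(a), and the second is at most $Ch^{-1}e^{-R_Na}$. Conditioning on $W^\pm$ and applying Lemma~\ref{Lem.Walk}(b) to the other walk bounds the third by $Ch\,\P(W\in\mathcal B)$. This proves \eqref{Eq.Comparison}.

Now assume \eqref{Eq.NoEscape} and let $\varepsilon>0$. Using also \eqref{Eq.Comparison} with $\mathcal B$ the whole space, choose $A$ so that $\P(|\bar L_i(R/2)|>A)\leq\varepsilon$ for large $N$. By Lemma~\ref{Lem.Walk}(c), choose a compact set $\mathcal K$ so that $Ce^{R_NA}\P(W\notin\mathcal K)\leq\varepsilon$ for large $N$. Apply \eqref{Eq.Comparison} with $a=-A$ and $\mathcal B=\mathcal K^c$. It shows that, with probability at least $1-3\varepsilon$, the curve $\bar L_i$ lies in the compact set $\{f:|f(R/2)|\leq A,\ f^+\in\mathcal K,\ f^-\in\mathcal K\}$.
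\end{proof}

%----------------------------------------------------------------------
\section{Determinantal structure of the model}\label{Section3}

It remains to check \eqref{Eq.NoEscape} and to identify the limit. Both need only the convergence of the correlation kernel on bounded sets. We put the kernel in a convenient form in Section~\ref{Section3.1} and take its limit in Section~\ref{Section3.2}.

\subsection{The periodic Schur process}\label{Section3.1}

Let $\Z'=\Z+\frac12$. We quote the following case of \cite[Theorem~A]{Bor07}; see also \cite[Section~3]{BB19}. In Borodin's notation the period is $2M$, the time is $k+M$, and $t=u$, $z=1$. The specializations $b[M+1-j]$ and $a[M+j]$ are the single variable $p_j$ for $1\leq j\leq M$, and all others are trivial.

\begin{proposition}[Borodin]\label{Prop.Borodin}
Let $u,p_1,\dots,p_M\in(0,1)$. Sample an element of $\Lambda$ with probability proportional to
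$$
u^{|\lambda^{(M)}|}\prod_{j=1}^M\prod_\pm p_j^{\,|\lambda^{(\pm(j-1))}|-|\lambda^{(\pm j)}|},
$$
and an independent integer $S$ with $\P(S=n)$ proportional to $u^{n^2/2}$. Then the points $(k,\lambda_i^{(k)}-i+\frac12+S)$, with $-M<k\leq M$ and $i\geq1$, form a determinantal point process with respect to counting measure. Its kernel is given by
\begin{equation}\label{Eq.Borodin}
\sum_{n,n'\in\Z'}K(k,n;l,n')\zeta^n\eta^{n'}=\frac{F_k(\zeta)}{F_l(1/\eta)}\sum_{m\in\Z'}\Bigl(\frac1{1+u^{-m}}-\one\{k>l\}\Bigr)(\zeta\eta)^m .
\end{equation}
Here $F_k$ and $1/F_l$ are expanded in Laurent series on the unit circle, and
$$
F_k(\zeta)=\exp\sum_{r\geq1}\frac{\sigma_r(-k)\zeta^r-\sigma_r(k)\zeta^{-r}}{r(1-u^r)},\qquad\sigma_r(k)=\sum_{j=1}^M\bigl(p_ju^{\one\{j\leq k\}}\bigr)^r .
$$
\end{proposition}

By \eqref{Eq.Weight}, our model is the case $u=q^M$, $p_j=bq^{j-1/2}$. Here $u=e^{-R_Nh}$, so $\E S^2\leq C/h$ by comparison with Gaussian integrals, and $hS\to0$ in probability. Define
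$$
X_i(t)=\bar L_i(t)+h\bigl(S-i+\tfrac12\bigr),
$$
so that $X_1(t_k)>X_2(t_k)>\cdots$ are the rescaled points at time $k$. They lie in $E_k:=h(\Z'-\gamma_k)$. By \eqref{Eq.Recenter}, for each $i$,
\begin{equation}\label{Eq.Close}
\|X_i-\bar L_i\|_\infty+\|\bar L_i-\mathcal L_i^N\|_\infty\to0\qquad\text{in probability.}
\end{equation}

For our parameters $\sigma_r(k)$ is a geometric sum. With $k_+=\max(k,0)=(|k|+k)/2$,
$$
\sigma_r(k)=\sum_{j=k_++1}^{k_++M}b^rq^{r(j-1/2)}=\frac{(1-u^r)\,b^rq^{rk_+}}{2\sinh(r/(2N))}.
$$
Put $b_k=bq^{|k|/2}$, and define $G_k$ and its rescaled Laurent coefficients $J_k:h(\Z-\gamma_k)\to\R$ by
$$
G_k(z)=\exp\sum_{r\geq1}\frac{b_k^r\,(z^r-z^{-r})}{2r\sinh(r/(2N))}=h\sum_{n\in\Z}J_k\bigl(h(n-\gamma_k)\bigr)z^n,\qquad b<|z|<1/b .
$$
Then $F_k(\zeta)=G_k(q^{-k/2}\zeta)$. Since $G_l(1/z)=1/G_l(z)$, also $1/F_l(1/\eta)=G_l(q^{l/2}\eta)$. Compare coefficients in \eqref{Eq.Borodin}, writing $x=h(n-\gamma_k)$, $y=h(n'-\gamma_l)$ and $v=-hm$. This gives $K(k,n;l,n')=q^{(n'l-nk)/2}\,hK_N(k,x;l,y)$, where
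\begin{equation}\label{Eq.ScaledKernel}
K_N(k,x;l,y)=h\sum_{v\in h\Z'}e^{-\tau v}\Bigl(\frac1{1+e^{-R_Nv}}-\one\{k>l\}\Bigr)J_k(x+v)J_l(y+v)
\end{equation}
and $\tau=(l-k)/(2Nh)=(t_l-t_k)R_N/R$. The factor $q^{(n'l-nk)/2}$ cancels in every determinant. Hence the points $(k,X_i(t_k))$, $-M<k\leq M$, are determinantal with kernel $hK_N$ with respect to counting measure.

\subsection{Convergence of the correlation kernels}\label{Section3.2}

Comparing \eqref{Eq.ScaledKernel} with \eqref{Eq.LimitKernel}, we only need to show that $J_k$ tends to the Airy function.

\begin{lemma}\label{Lem.Airy}
Let $a>0$, and let $k=k(N)$ satisfy $|k|\leq M$. Then, with $x$ ranging over $h(\Z-\gamma_k)$,
$$
\sup_xe^{ax}|J_k(x)-\Ai(x)|\to0,\qquad\text{and}\qquad|J_k(x)|\leq C_ae^{-ax}\quad\text{for large $N$.}
$$
\end{lemma}

\begin{proof}
We have $b_k\to b$ and $\gamma_k=2N\sum_{r\geq1}b_k^r/r$. Write $Z=a+\im\theta$. Cauchy's formula on the circle $z=e^{hZ}$ and the usual integral for the Airy function give
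\begin{equation}\label{Eq.Integrals}
J_k(x)=\frac1{2\pi}\int_{-\pi/h}^{\pi/h}e^{\Psi(Z)-xZ}\,d\theta,\qquad\Ai(x)=\frac1{2\pi}\int_\R e^{Z^3/3-xZ}\,d\theta,
\end{equation}
where
$$
\Psi(Z)=\sum_{r\geq1}\frac{b_k^r}r\left(\frac{\sinh(rhZ)}{\sinh(r/(2N))}-2NhZ\right).
$$
We use the bounds $|1/\sinh s-1/s|\leq s$ for $s>0$, and $|\sinh z-z-z^3/6|\leq|z|^5e^{|z|}$. For fixed $Z$ they yield
$$
\Psi(Z)=\frac{Nh^3Z^3}3\sum_{r\geq1}rb_k^r+O_Z\bigl(Nh^5+N^{-1}\bigr)\longrightarrow\frac{Z^3}3,
$$
because $\sum_rrb^r=c_2^3=(Nh^3)^{-1}$. Next, for $|\theta|\leq\pi/h$,
$$
\Psi(a)-\operatorname{Re}\Psi(a+\im\theta)=\sum_{r\geq1}\frac{b_k^r\sinh(rha)}{r\sinh(r/(2N))}\bigl(1-\cos(rh\theta)\bigr)\geq ca\theta^2 .
$$
Indeed, all terms are nonnegative, and the first is at least a constant times $Nha\cdot h^2\theta^2$. By dominated convergence, $e^{\Psi(Z)}\one\{|\theta|\leq\pi/h\}\to e^{Z^3/3}$ in $L^1(d\theta)$. Both claims now follow from \eqref{Eq.Integrals}, since $|e^{-xZ}|=e^{-ax}$.
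\end{proof}

For $s\in(-R/2,R/2]$ put $k(s)=\lceil2Ms/R\rceil$. Then $-M<k(s)\leq M$ and $t_{k(s)}\to s$.

\begin{proposition}\label{Prop.KernelLimit}
Let $s,t\in(-R/2,R/2]$, $k=k(s)$ and $l=k(t)$. Then $K_N(k,\cdot\,;l,\cdot)$ is bounded on bounded sets, uniformly in large $N$. If $x_N\in E_k$ and $y_N\in E_l$ converge to $x$ and $y$, then
$$
K_N(k,x_N;l,y_N)\to\Kper(s,x;t,y).
$$
\end{proposition}

\begin{proof}
We have $\tau\to t-s$, and $\one\{k>l\}=\one\{s>t\}$ for large $N$. The factor multiplying $J_kJ_l$ in \eqref{Eq.ScaledKernel} has modulus at most $e^{\rho_Nv}$, where $\rho_N=R_N-\tau$ if $s\leq t$ and $\rho_N=-\tau$ if $s>t$. In both cases $\rho_N$ has a limit $\rho>0$.

Apply the bound of Lemma~\ref{Lem.Airy} with $a=\rho$ when $v>0$, and with $a=\rho/4$ when $v<0$. For large $N$ and for spatial arguments in a bounded set, the summand in \eqref{Eq.ScaledKernel} is then at most $C'e^{-\rho|v|/4}$ in modulus, with $C'$ independent of $N$. This proves the first claim. For the second, view \eqref{Eq.ScaledKernel} as the integral of a step function of $v$. By Lemma~\ref{Lem.Airy} this function converges pointwise to the integrand of \eqref{Eq.LimitKernel}, and dominated convergence applies.
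\end{proof}

%----------------------------------------------------------------------
\section{Convergence of the line ensembles}\label{Section4}

We now prove Theorems~\ref{Thm.Convergence} and~\ref{Thm.Determinantal}. Step 1 establishes tightness, Step 2 computes the correlation functions of any subsequential limit, and Step 3 shows that these determine its law.

\medskip
\noindent{\bf Step 1.} For $A>0$, let $\mathsf N_A$ be the number of indices $i$ with $X_i(R/2)\in[-A,0]$. By Proposition~\ref{Prop.KernelLimit},
$$
\E\,\mathsf N_A=h\sum_{x\in E_M\cap[-A,0]}K_N(M,x;M,x)\longrightarrow\mu_A:=\int_{-A}^0\int_\R\frac{\Ai(x+v)^2}{1+e^{-Rv}}\,dv\,dx .
$$
By Tonelli's theorem, $\lim_{A\to\infty}\mu_A\geq\frac12\int_0^\infty\bigl(\int_{-\infty}^0\Ai(z)^2\,dz\bigr)dv=\infty$. The kernel \eqref{Eq.ScaledKernel} is real and symmetric at equal times, so
$$
\Var\mathsf N_A=\E\,\mathsf N_A-h^2\sum_{x,y\in E_M\cap[-A,0]}K_N(M,x;M,y)^2\leq\E\,\mathsf N_A .
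$$
Fix $i$. If $X_i(R/2)<-A$, then $\mathsf N_A<i$. Once $\mu_A>i$, Chebyshev's inequality gives
$$
\limsup_{N\to\infty}\P\bigl(X_i(R/2)<-A\bigr)\leq\frac{\mu_A}{(\mu_A-i)^2},
$$
and this tends to $0$ as $A\to\infty$. In view of \eqref{Eq.Close}, condition \eqref{Eq.NoEscape} holds. By Proposition~\ref{Prop.Tightness} each $\bar L_i$ is tight, and hence $\{\bar L_i\}_{i\geq1}$ is tight in the product space. By \eqref{Eq.Close}, the ensembles $\mathcal L^N$ and $X=\{X_i\}_{i\geq1}$ are also tight, and all three have the same subsequential limits.

\medskip
\noindent{\bf Step 2.} Let $\mathcal A$ be a subsequential limit. It is ordered and periodic, because these are closed conditions that $\mathcal L^N$ satisfies. By Skorokhod's representation theorem, we may assume that $X\to\mathcal A$ almost surely along the subsequence.

Fix a finite set $\mathsf T\subset(-R/2,R/2]$. For each index $(s,i)\in\mathsf T\times\N$, the point $(s,X_i(t_{k(s)}))$ converges to $(s,\mathcal A_i(s))$. Let $\phi\geq0$ be continuous with compact support in $(\mathsf T\times\R)^n$. Let $\Sigma_N(\phi)$ be the sum of $\phi$ over all $n$-tuples of the former points with distinct indices, and let $\Sigma(\phi)$ be the same sum for the limit points. The mean of $\Sigma_N(\phi)$ is a Riemann sum of $\phi\det[K_N]$, so Proposition~\ref{Prop.KernelLimit} gives
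\begin{equation}\label{Eq.Moments}
\E\,\Sigma_N(\phi)\longrightarrow\int_{(\mathsf T\times\R)^n}\phi(z_1,\dots,z_n)\det\bigl[\Kper(z_i;z_j)\bigr]_{i,j=1}^n\,dz .
\end{equation}

We show that the left side also converges to $\E\,\Sigma(\phi)$. By Fatou's lemma and the case $n=1$, the limit points are almost surely locally finite. As $\mathcal A_i(s)$ is non-increasing in $i$, it therefore tends to $-\infty$ for each $s\in\mathsf T$. Choose $A$ so that $\phi$ is supported in $(\mathsf T\times[-A,A])^n$, and a random $i_0$ with $\mathcal A_{i_0}(s)<-A$ for all $s\in\mathsf T$. Since the curves are ordered, only indices $i<i_0$ contribute to $\Sigma_N(\phi)$ for large $N$. Hence $\Sigma_N(\phi)\to\Sigma(\phi)$ almost surely.

Moreover, $\Sigma_N(\phi)$ is at most $\|\phi\|_\infty$ times the $n$-th power of the number of points in $\mathsf T\times[-A,A]$. By \eqref{Eq.Moments}, every factorial moment of this number is bounded in $N$, so $\Sigma_N(\phi)$ is uniformly integrable. Thus $\E\,\Sigma(\phi)$ equals the right side of \eqref{Eq.Moments}. In other words, the points $(s,\mathcal A_i(s))$ are determinantal with kernel $\Kper$.

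\medskip
\noindent{\bf Step 3.} The kernel $\Kper$ is locally bounded on $(\mathsf T\times\R)^2$ by Proposition~\ref{Prop.KernelLimit}. By Hadamard's inequality, its $n\times n$ determinants on a given compact set are at most $D^nn^{n/2}$ for some constant $D$. So for continuous compactly supported $g$, the expansion
$$
\E\prod_{s,i}\bigl(1+g(s,\mathcal A_i(s))\bigr)=\sum_{n\geq0}\frac1{n!}\int_{(\mathsf T\times\R)^n}g(z_1)\cdots g(z_n)\det\bigl[\Kper(z_i;z_j)\bigr]_{i,j=1}^n\,dz
$$
converges absolutely. Taking $g=e^{-\psi}-1$ gives the Laplace functional of the point process, which is therefore determined in law by $\Kper$. Since $\mathcal A_i(s)$ is the $i$-th highest point on $\{s\}\times\R$, the finite-dimensional distributions of $\mathcal A$ at times in $(-R/2,R/2]$ are determined as well. By continuity, so is the law of $\mathcal A$.

The tight sequence $\mathcal L^N$ thus has only one subsequential limit, and so it converges. By Step 2, the limit has the properties stated in Theorems~\ref{Thm.Convergence} and~\ref{Thm.Determinantal}. \qed

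%----------------------------------------------------------------------
\section{The periodic Brownian Gibbs property}\label{Section5}

For the top curve, the deletion bound comes from an exact identity. We prove Theorem~\ref{Thm.Loops} by finding the limit of the weight $w$ in Step 1 and passing to the limit in that identity in Step 2.

\medskip
\noindent{\bf Step 1.} Let $\nu_N=\sum_\ell w(\ell)\delta_{\bar\ell}$. We claim that for each $A>0$, the restrictions of $\nu_N$ to $\{f:|f(R/2)|\leq A\}$ converge weakly to the restriction of $\nu$.

By \eqref{Eq.Scales} and \eqref{Eq.Drift}, $\E W(t)\to t^2-R^2/4$. Also $\Var\xi_j\to c_2^3$ uniformly in $j$. Lyapunov's central limit theorem shows that the finite-dimensional distributions of $W$ converge to those of
$$
V(t)=t^2-R^2/4+\sqrt2\,\beta(R/2-t),
$$
where $\beta$ is a standard Brownian motion. Let $V^+,V^-$ be independent copies of $V$. Set $\Delta_N=W^+(0)-W^-(0)\in h\Z$ and $\Delta=V^+(0)-V^-(0)$, so that $\Delta$ is a centered Gaussian of variance $2R$.

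Consider the measures $\pi_N=h^{-1}\P((W^+,W^-)\in\cdot\,,\ \Delta_N=0)$. By Lemma~\ref{Lem.Walk}(b), both marginals of $\pi_N$ are at most $C$ times the law of $W$. Hence the $\pi_N$ have bounded mass and are tight. Let $U(f,g)$ be a real linear combination of finitely many values of $f$ and $g$. By Fourier inversion,
$$
\int e^{\im U}d\pi_N=\frac1{2\pi}\int_{-\pi/h}^{\pi/h}\E\,e^{\im U(W^+,W^-)+\im\theta\Delta_N}\,d\theta .
$$
Each of the $2M$ geometric variables enters the exponent with a coefficient $\im h(\pm\theta+O_U(1))$. By \eqref{Eq.CharFn}, the integrand is therefore at most $C_Ue^{-c\theta^2}$ in modulus. By dominated convergence, the expression tends to
$$
\frac1{2\pi}\int_\R\E\,e^{\im U(V^+,V^-)+\im\theta\Delta}\,d\theta=\frac1{\sqrt{4\pi R}}\,\E\bigl[e^{\im U(V^+,V^-)}\,\big|\,\Delta=0\bigr].
$$
So $\pi_N$ converges weakly to $(4\pi R)^{-1/2}$ times the law of $(V^+,V^-)$ given $\Delta=0$.

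Two independent Brownian motions, started from the two ends of an interval and conditioned to meet at its midpoint, form a Brownian bridge. Given $\Delta=0$, the processes $V^\pm$ are thus the halves of $t^2-R^2/4+\sqrt2B(t)$. The claim now follows from \eqref{Eq.WalkForm}, Lemma~\ref{Lem.Walk}(a), and the convergence of $h\sum_xe^{-R_Nx}\delta_x$ to $e^{-Rx}dx$ on $[-A,A]$.

\medskip
\noindent{\bf Step 2.} Erasing the top loop maps the event $\{L_1=\ell\}$ bijectively onto the event $\{\ell\succeq L_1\}$, and it divides probabilities by $w(\ell)$. Hence
\begin{equation}\label{Eq.DiscreteLoopGas}
\E\,\Phi(\bar L_1,\bar L_2,\dots)=\sum_\ell w(\ell)\,\E\bigl[\one\{\ell\succeq L_1\}\,\Phi(\bar\ell,\bar L_1,\bar L_2,\dots)\bigr].
\end{equation}
Let $\Phi(f_1,f_2,\dots)$ be bounded and continuous, and suppose that it vanishes when $|f_1(R/2)|\geq A$.

The relation $\ell\succeq\ell'$ says that $\bar\ell(\pm t_j)\geq\bar\ell'(\pm t_{j-1})+h(\gamma_{j-1}-\gamma_j)$ for all $j$ and both signs, and the last term is $O(h)$. Therefore, if $\bar\ell\to f$ and $\bar\ell'\to g$ uniformly and $\min(f-g)\neq0$, then $\one\{\ell\succeq\ell'\}\to\one\{f>g\}$. For every $g$ we have $\nu\{f:\min(f-g)=0\}=0$, because for a given $B$ only one value of $x$ in \eqref{Eq.Nu} qualifies.

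Now apply Skorokhod's theorem to the product of the normalized restriction of $\nu_N$ with the law of $\{\bar L_i\}_{i\geq1}$. By Step 1, Theorem~\ref{Thm.Convergence} and bounded convergence, \eqref{Eq.DiscreteLoopGas} converges to \eqref{Eq.LoopGas} with $k=1$. As $A$ varies, these test functions determine the measures on both sides, so the identity holds for all measurable $\Phi\geq0$. Applying it repeatedly to the inner expectation gives \eqref{Eq.LoopGas} for every $k$.

Finally, \eqref{Eq.LoopGas} says that the joint law of $(\mathcal A_1,\dots,\mathcal A_k)$ and $(\mathcal A_{k+1},\mathcal A_{k+2},\dots)$ is the product of $\nu^{\otimes k}$ and the law of $\mathcal A$, restricted to the event that the first $k+1$ curves are strictly ordered. In particular, the curves do not intersect. Under $\nu$, given the endpoint of $f$, the curve $2^{-1/2}(f(t)-t^2)$ is a standard Brownian bridge. Conditioning on the $k$ endpoints and on the lower curves gives the Gibbs property. \qed

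%----------------------------------------------------------------------
\end{document}
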